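\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda^{\min}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{A three-term Weyl law for optimal eigenvalues on a metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $k$-th Laplace eigenvalue of a compact metric graph, minimized over all mass distributions of total mass one. Naderi and Nicolussi showed that it equals $4k^2/L+O(k)$, where $L$ is the total length. We determine it up to an error $O(1/k)$. The second term of the expansion depends only on $L$ and the number of leaves, and the third involves a variational problem for unit vector flows.

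We also characterize all optimal eigenvalues, up to absolute constants, by effective resistances, and prove that all minimizing measures have finite support. On a fixed graph they have exactly $k+1$ atoms for large $k$. The conjecture that $k+1$ atoms always suffice turns out to be false.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact, connected metric graph of total length $L$, let $\mu$ be a probability measure on $G$, and consider the equation
\[
 -f''=\lambda f\mu
\]
with natural vertex conditions. How small can its $k$-th non-zero eigenvalue be? For a string with fixed ends, this question goes back to Krein~\cite{krein}: the minimum is $4k^2/L$, and it is attained by equally spaced point masses. On general graphs, the estimates of Solomyak~\cite{sol} for integrable densities give the lower bound $(k+1)^2/L$.

Naderi and Nicolussi~\cite{nn} recently associated a Laplacian $H_\mu$ with every finite measure $\mu$ on $G$. They proved that the \emph{optimal eigenvalues}
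\[
 \lmin_k(G):=\min_{\mu(G)=1}\lambda_k(H_\mu),\qquad k\ge1,
\]
exist and are positive. Their two main results are the formula
\begin{equation}\label{eq:NN1}
 \lmin_1(G)=\frac{4}{\diam_r(G)},
\end{equation}
where $r$ is the resistance metric, and the Weyl law $\lmin_k(G)\sim 4k^2/L$. The latter comes from the bounds
\[
 \frac4L\,(k-\#E+1)^2\le\lmin_k(G)\le\frac4L\,(k+2\#E-\#V)^2,\qquad k\ge\#E-1,
\]
which leave an uncertainty of order $k$. We are not aware of a more precise asymptotic result. In this paper we sharpen the Weyl law and extend the link with resistance to all $k$.

\subsection*{Weyl's law}
Let $N$ be the number of leaves of $G$. We prove that
\begin{equation}\label{eq:intro2}
 \lmin_k(G)=\frac4L\Big(k+1-\frac N2\Big)^2+O(1),\qquad k\to\infty.
\end{equation}
Thus a second term always exists, and it does not see the cycles of $G$. By contrast, the eigenvalues of the Kirchhoff Laplacian and its minimal partition energies have no second asymptotic term in general~\cite[Section~7]{hkmp}.

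Our main result, Theorem~\ref{thm:weyl}, also identifies the bounded term in~\eqref{eq:intro2}:
\begin{equation}\label{eq:intro3}
 \lmin_k(G)=\min_{\bn}\Big\{\sum_{e\in E}\frac{4n_e^2}{\ell_e}-\cE(\bn)\Big\}+O\Big(\frac1k\Big).
\end{equation}
Here $\ell_e$ are the edge lengths, and $\bn=(n_e)$ runs through the ways of distributing $k+1$ atoms over the edges, with an atom at a leaf counted as one half. The correction $\cE(\bn)\ge0$ depends only on the parities of the $n_e$. It measures how far a signed graph is from carrying a flow of unit vectors. On trees, both $\cE$ and the error term vanish for large $k$.

\subsection*{Characterization via resistance}
Let $r(x,A)$ be the effective resistance between a point $x$ and a set $A$, and put
\[
 \cC_n(G):=\inf_{\substack{S\subset G\\ \#S=n}}\ \sum_{x\in S}\frac1{r(x,S\setminus\{x\})},\qquad n\ge2 .
\]
Then~\eqref{eq:NN1} says that $\lmin_1(G)=2\,\cC_2(G)$. In Theorem~\ref{thm:res} we show that
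\[
 \tfrac19\,\cC_{k+1}(G)\le\lmin_k(G)\le2\,\cC_{k+1}(G)
\]
for all graphs and all $k$. The constant $1/9$ is not claimed to be optimal. Related resistance bounds for the first eigenvalue of discrete Laplacians and Dirichlet-to-Neumann operators can be found in~\cite{lss,np}.

\subsection*{Minimizing measures}
Both results rest on Theorem~\ref{thm:structure}: every minimizing measure has finite support, and its atoms inside an edge are equal and equally spaced. The reason is that suitable eigenfunctions map each edge to a billiard trajectory in a Euclidean ball. We obtain these eigenfunctions by the separation argument of Nadirashvili~\cite{nad} and El Soufi--Ilias~\cite{ei}. Cao~\cite{cao} used this argument on metric graphs with smooth densities, where it leads to geodesic nets in spheres.

According to \cite[Conjecture~1]{nn}, optimal partitions should produce a minimizer for $\lmin_k(G)$ with $k+1$ atoms. We prove that, for fixed $G$ and large $k$, every minimizer has exactly $k+1$ atoms. However, Theorem~\ref{thm:counter} gives pairs $(G,k)$ for which no minimizer does, so the conjecture fails.

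\subsection*{Structure of the paper}
In Section~\ref{sec:prelim} we fix notation and reformulate the problem. Section~\ref{sec:measures} describes the minimizing measures. The resistance estimate is proved in Section~\ref{sec:res} and the Weyl law in Section~\ref{sec:weyl}. Section~\ref{sec:ex} contains examples and the counterexample.

\section{Preliminaries}\label{sec:prelim}

We recall the setting of \cite[Sections~2--4]{nn} and collect some facts about finitely supported measures.

\subsection{Laplacians and optimal measures}
Fix a model $(V,E,\ell)$ of $G$; loops and multiple edges are allowed. An edge $e\simeq[0,\ell_e]$ has an initial \emph{end} $e^-$ and a terminal end $e^+$. We write $a\sim v$ if the end $a$ lies at the vertex $v$, and $\partial_af$ for the derivative of $f$ at $v$ in the direction of $a$. A quantity attached to an edge is also attached to its ends.

The space $H^1(G)$ consists of the continuous, edgewise $H^1$-functions, and $q(f)=\int_G|f'|^2dx$. For vector-valued functions, quadratic forms are summed over the components. If $\nu\neq0$ is a finite Borel measure, the eigenfunctions of $H_\nu$ for the eigenvalue $\lambda$ are the non-zero $f\in H^1(G)$ such that
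\begin{equation}\label{eq:weak}
 q(f,g)=\lambda\int_G fg\,d\nu\qquad\text{for all }g\in H^1(G).
\end{equation}
The spectrum is discrete. It is listed as $0=\lambda_0<\lambda_1\le\cdots$, with $\lambda_k=\infty$ for $k\ge\#\supp\nu$.

Set $Q_\nu(f):=q(f)-\int f^2d\nu$, and let $\kappa(\nu)$ be the maximal dimension of a subspace of $H^1(G)$ on which $Q_\nu\le0$. Restriction to $\supp\nu$ is injective on such a subspace, and harmonic extension from $\supp\nu$ does not increase $q$. By the min-max principle, $\kappa(\nu)$ is therefore the number of eigenvalues of $H_\nu$ in $[0,1]$. Since $\lambda_k(H_{t\nu})=\lambda_k(H_\nu)/t$, we obtain
\begin{equation}\label{eq:mass}
 \lmin_k(G)=\min\{\nu(G)\mid\kappa(\nu)\ge k+1\},\qquad k\ge1.
\end{equation}
A measure attaining~\eqref{eq:mass} is called \emph{$k$-optimal}. These are the minimizing probability measures multiplied by $\lmin_k(G)$, and they satisfy $\lambda_k(H_\nu)=1$.

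\subsection{Finite sets}
Let $S\subset G$ be finite with $\#S\ge2$. For $x\in S$, let $h_x$ be harmonic on $G\setminus S$, with $h_x(x)=1$ and $h_x=0$ on $S\setminus\{x\}$. Then $h_x\ge0$, $\sum_xh_x=1$ and $q(h_x)=1/r(x,S\setminus\{x\})$. The matrix $\Lambda_S:=(q(h_x,h_y))_{x,y\in S}$ is the Laplacian matrix of a connected weighted graph on $S$, with quadratic form
\[
 q_S(g)=\min\{q(f)\mid f\in H^1(G),\ f|_S=g\}.
\]
If $\supp\nu\subset S$, then $\kappa(\nu)\le\#S$, with equality if and only if $\Lambda_S\le\diag(\nu)$. Hence
\[
 \sigma(S):=\min\{\tr M\mid M\text{ diagonal},\ M\ge\Lambda_S\}
\]
satisfies
\begin{equation}\label{eq:sigma}
 \lmin_k(G)\le\sigma(S)\qquad\text{whenever }\#S=k+1,
\end{equation}
with equality if $S$ is the support of a $k$-optimal measure.

By a \emph{current} we mean a function $J\colon G\setminus(V\cup S)\to\R^D$ which is constant on each component of its domain. For $x\in V\cup S$, let $\partial J(x)$ be the inflow minus the outflow at $x$. Then $\int J\cdot F'\,dx=\sum_x\partial J(x)\cdot F(x)$ for all $F\in H^1(G;\R^D)$.

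\begin{lem}\label{lem:dual}
Let $S$ be as above.
\begin{itemize}
\item[(i)] $\sigma(S)=\max\{q_S(F)\mid D\in\N,\ F\colon S\to\R^D,\ |F|\equiv1\}$.
\item[(ii)] If $J$ is a current with $\partial J=0$ on $V\setminus S$, then
\[
 \sigma(S)\ge2\sum_{x\in S}|\partial J(x)|-\int_G|J|^2dx .
\]
\end{itemize}
\end{lem}

\begin{proof}
In terms of the Gram matrix $X$ of $F$, the problem in (i) is to maximize $\tr(\Lambda_SX)$ over $X\ge0$ with unit diagonal. This semidefinite program is dual to the one defining $\sigma(S)$, and both are strictly feasible, so their values agree. (It is the well-known relaxation of the maximum cut problem, see~\cite{dp,gw}.)

For (ii), choose unit vectors $F(x)$ with $\partial J(x)\cdot F(x)=|\partial J(x)|$ and extend $F$ harmonically. Then integrate $|F'|^2\ge2J\cdot F'-|J|^2$ and use (i).
\end{proof}

\section{The minimizing measures}\label{sec:measures}

This section is devoted to the following description, valid for any model of $G$.

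\begin{thm}\label{thm:structure}
Let $k\ge1$. Every $k$-optimal measure has finite support. Its atoms in the interior of any given edge have equal masses and are equally spaced.
\end{thm}

We first derive the Euler--Lagrange conditions.

\begin{lem}\label{lem:EL}
Let $\nu$ be $k$-optimal. There is a map $F\colon G\to\R^D$ with components in $\ker(H_\nu-1)$ such that $|F|\le1$ on $G$, $|F|=1$ on $\supp\nu$, and $|F'|$ equals a constant $s_e$ almost everywhere on each edge $e$. In particular,
\begin{equation}\label{eq:energy}
 \nu(G)=q(F)=\sum_{e\in E}s_e^2\ell_e .
\end{equation}
\end{lem}

\begin{proof}
Let $U_0=\ker(H_\nu-1)\neq\{0\}$, and let $U_-$ be spanned by the eigenfunctions with eigenvalue below $1$. Then $\dim(U_0\oplus U_-)\ge k+1$. Take a measure $\eta$ with $\eta(G)=\nu(G)$ and a function $\varphi\in L^\infty(G)$ with mean zero on every edge. We claim that
\[
 B_{\eta,\varphi}(f):=\int_G\varphi|f'|^2dx+\int_Gf^2\,d(\eta-\nu)
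\]
is not positive definite on $U_0$.

For small $t>0$, the formula $\Phi_t(x)=\int_0^x(1+t\varphi)$ defines a bi-Lipschitz map of each edge onto itself which fixes the endpoints. Let $\nu_t$ be the push-forward of $(1-t)\nu+t\eta$ under $\Phi_t$. For $f\in U_0\oplus U_-$,
\begin{align*}
 Q_{\nu_t}(f\circ\Phi_t^{-1})&=\int_G\frac{|f'|^2}{1+t\varphi}\,dx-\int_Gf^2\,d\big((1-t)\nu+t\eta\big)\\
 &=Q_\nu(f)-tB_{\eta,\varphi}(f)+O(t^2)\|f\|_{H^1}^2 .
\end{align*}
The form $Q_\nu$ is negative definite on $U_-$ and has $U_0$ in its kernel. If $B_{\eta,\varphi}$ were positive definite on $U_0$, the above form would thus be negative definite on $U_0\oplus U_-$ for small $t$. Then $\kappa(c\nu_t)\ge k+1$ for some $c<1$. As $\nu_t(G)=\nu(G)$, this contradicts~\eqref{eq:mass} and proves the claim.

The forms $B_{\eta,\varphi}|_{U_0}$ make up a convex set disjoint from the open cone of positive definite forms. A separating functional is non-negative on this cone, and hence has the form $B\mapsto\sum_iB(f_i)$ with $f_1,\dots,f_D\in U_0$ not all zero. So $F=(f_1,\dots,f_D)$ satisfies $B_{\eta,\varphi}(F)\le0$ for all $\eta$ and $\varphi$.

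Choosing $\eta=\nu$ and $\pm\varphi$ shows that $|F'|$ is constant on each edge. Choosing $\varphi=0$ and $\eta=\nu(G)\delta_x$ gives $\nu(G)|F(x)|^2\le\int|F|^2d\nu$ for all $x\in G$. Hence $|F|$ is maximal on $\supp\nu$, and we normalize this maximum to be $1$. Finally,~\eqref{eq:energy} follows from~\eqref{eq:weak}.
\end{proof}

Theorem~\ref{thm:structure} is contained in the next, more precise statement.

\begin{prop}\label{prop:billiard}
Let $\nu$ and $F$ be as in Lemma~\ref{lem:EL}, and let $e\in E$. If $s_e=0$, the interior of $e$ has measure zero. If $s_e>0$, there is $\beta_e\in[0,\pi/2)$ with the following properties.
\begin{itemize}
\item[(i)] In the interior of $e$, the measure $\nu$ consists of finitely many, say $p_e\ge0$, atoms. Each has mass $m_e=2s_e\cos\beta_e$, and consecutive ones have distance $d_e=2\cos\beta_e/s_e$.
\item[(ii)] For an end $a\sim v$ of $e$, put $\tau_a:=-F(v)\cdot\partial_aF/s_e$. Then $|\tau_a|\le\cos\beta_e$, and $\tau_a=\cos\beta_e$ if $v$ is an atom. Moreover,
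\begin{equation}\label{eq:length}
 s_e\ell_e=2p_e\cos\beta_e+\tau_{e^-}+\tau_{e^+}.
\end{equation}
\end{itemize}
At every vertex $v$ we have
\begin{equation}\label{eq:vertex}
 \sum_{a\sim v}\partial_aF=-\nu(\{v\})F(v).
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{eq:weak}, $F''=-F\nu$ in the interior of $e$, and~\eqref{eq:vertex} holds. Thus $F'$ has bounded variation, its one-sided limits have norm $s_e$, and the Wronskians $f_if_j'-f_jf_i'$ are constant on $e$. Put $y:=|F|^2/2$. Lagrange's identity shows that $s_e^2|F|^2-(y')^2$ is a constant, which is at most $s_e^2$. Writing it as $s_e^2-\gamma^2$ with $\gamma\ge0$, we have
\begin{equation}\label{eq:y}
 (y')^2=\gamma^2-s_e^2\,(1-|F|^2),\qquad y''=s_e^2\,dx-\nu ,
\end{equation}
where the first equation holds for both one-sided derivatives. Also $\gamma\le s_e$, since the constant is a sum of squares of Wronskians.

Suppose that $\gamma>0$, and write $\gamma=s_e\cos\beta_e$. Every $x\in\supp\nu$ is a maximum point of $y$, so~\eqref{eq:y} gives $y'(x-)=\gamma$ and $y'(x+)=-\gamma$. Hence every point of $\supp\nu$ in the interior of $e$ is an atom of mass $2\gamma$, and there are finitely many of them. Between consecutive atoms, $y'$ increases from $-\gamma$ to $\gamma$ with slope $s_e^2$. This proves (i). Since $y'(0+)=-s_e\tau_{e^-}$ and $y'(\ell_e-)=s_e\tau_{e^+}$, the first claims in (ii) follow in the same way. Integrating $y''$ over the interior of $e$ gives~\eqref{eq:length}.

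If $\gamma=0$, then $y'=0$ and $\nu=s_e^2\,dx$ in the interior of $e$. It remains to exclude this for $s_e>0$. Fix a subspace $U$ of dimension $k+1$ on which $Q_\nu\le0$. Choose a bounded function $\psi\neq0$ on $e$ with $\int\psi\,dx=0$ and $\int\psi fg\,dx=0$ for all $f,g\in U$; these are finitely many linear conditions. For small $t>0$, the positive measure $\nu+t\psi\,dx$ has the same mass as $\nu$ and induces the same form on $U$. So it is $k$-optimal. But we have just shown that, inside an edge, every $k$-optimal measure is finitely supported or a multiple of $dx$. This is a contradiction.
\end{proof}

Geometrically, $F|_e$ is a billiard trajectory in the unit ball, with speed $s_e$ and angle of incidence $\beta_e$. The atoms are its reflection points.

\section{Characterization via resistance}\label{sec:res}

We now compare the optimal eigenvalues with the quantities $\cC_n=\cC_n(G)=\inf_{\#S=n}\tr\Lambda_S$.

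\begin{thm}\label{thm:res}
For every metric graph $G$ and every $k\ge1$,
\[
 \tfrac19\,\cC_{k+1}(G)\le\lmin_k(G)\le2\,\cC_{k+1}(G).
\]
\end{thm}

By~\eqref{eq:NN1}, the upper bound is attained for $k=1$. For the lower bound, we first find about $k/2$ good points and then double their number.

The first step averages over subsets, weighted by the law of the roots of a random spanning forest. These weights were studied by Avena and Gaudilli\`ere~\cite{ag}, and were used to control Schur complements of Laplacians in~\cite{acgm}.

\begin{lem}\label{lem:sample}
For $1\le j\le k$, we have $\cC_{j+1}\le\frac{j}{k-j+1}\,\lmin_k(G)$.
\end{lem}

\begin{proof}
Let $\nu$ be $k$-optimal. Its support $X$ is finite by Theorem~\ref{thm:structure}. For $S\subset X$, let $\alpha_S$ be the principal minor of $\Lambda_X$ indexed by $X\setminus S$, so that $\alpha_X=1$, $\alpha_\emptyset=0$ and $\alpha_S>0$ for $S\neq\emptyset$. Put $\nu^S:=\prod_{x\in S}\nu(\{x\})$ and $Z_i:=\sum_{\#S=i}\alpha_S\nu^S$.

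The matrix $\Lambda_S$ is a Schur complement of $\Lambda_X$, so its diagonal entries are $\alpha_{S\setminus\{x\}}/\alpha_S$. Therefore
\[
 \cC_{j+1}Z_{j+1}\le\sum_{\#S=j+1}\nu^S\sum_{x\in S}\alpha_{S\setminus\{x\}}
 =\sum_{\#T=j}\alpha_T\,\nu^T\,\nu(X\setminus T)\le\nu(G)Z_j .
\]
Let $\xi_i=1/\lambda_i(H_\nu)$ for $1\le i<\#X$. Then
\[
 \sum_iZ_it^i=\det\big(\Lambda_X+t\diag(\nu)\big)=Z_1t\prod_i(1+t\xi_i).
\]
Thus $Z_{i+1}=Z_1\,\mathrm e_i(\xi)$, where $\mathrm e_i$ is the $i$-th elementary symmetric polynomial. Since $\xi_1,\dots,\xi_k\ge1$,
\[
 j\,\mathrm e_j(\xi)=\sum_{\#I=j-1}\ \prod_{i\in I}\xi_i\sum_{l\notin I}\xi_l\ \ge\ (k-j+1)\,\mathrm e_{j-1}(\xi).
\]
Hence $Z_j/Z_{j+1}\le j/(k-j+1)$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:double}
If $m\ge2$ and $2\le n\le2m$, then $\cC_n\le9\,\cC_m$.
\end{lem}

\begin{proof}
Let $\#S=m$ and $x\in S$. For a continuous, piecewise linear function $\phi$ on $[0,1]$, put $\Psi(t)=\int_0^t|\phi'|^2$. The function $\Psi\circ h_x-\Psi(1)h_x$ vanishes on $S$, so
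\[
 q(\phi\circ h_x)=q(h_x,\Psi\circ h_x)=\Psi(1)\,q(h_x).
\]
Consequently, $f_x:=(3h_x-2)_+$ and $g_x:=(1-|3h_x-2|)_+$ have energies $3q(h_x)$ and $6q(h_x)$.

Choose a point $y_x$ with $h_x(y_x)=2/3$. As $\sum_xh_x=1$, the $2m$ points $x$ and $y_x$, $x\in S$, are distinct, and $h_x\le1/3$ at all of them except $x$ and $y_x$. So $f_x$ equals $1$ at $x$, $g_x$ equals $1$ at $y_x$, and each vanishes at the other $2m-1$ points. Any set $S'$ of $n$ of these points therefore satisfies $\tr\Lambda_{S'}\le9\tr\Lambda_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Every Laplacian matrix is bounded above by twice its diagonal. Hence $\sigma(S)\le2\tr\Lambda_S$, and the upper bound follows from~\eqref{eq:sigma}. For $j=\lceil k/2\rceil$, the two lemmas give $\cC_{k+1}\le9\,\cC_{j+1}\le9\,\lmin_k(G)$.
\end{proof}

\section{Weyl's law with three terms}\label{sec:weyl}

In this section $G$ is not a cycle; that case is solved explicitly in Example~\ref{ex:cycle}. We use the model without vertices of degree two. Every vertex is then one of the $N$ leaves or a \emph{branch vertex}, of degree at least three. The constants $c,C>0$ and those in $O(\cdot)$ depend only on $G$.

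\subsection{The main result}
Let $b_e\in\{0,1,2\}$ be the number of leaves of the edge $e$, and call $e$ \emph{inner} if $b_e=0$. Put
\[
 K:=k+1-\frac N2,\qquad
 \cA_k:=\Big\{\bn=(n_e)_{e\in E}\ \Big|\ n_e\in\frac{b_e}2+\N_0,\ \sum_en_e=K\Big\}.
\]
A \emph{frame} $u$ assigns a unit vector $u_a$ in some Euclidean space to each end $a$ at a branch vertex. It is \emph{balanced} if $\sum_{a\sim v}u_a=0$ at every branch vertex $v$. For inner edges $e$, define the angles
\[
 \theta_e:=\arccos\big((-1)^{n_e+1}\,u_{e^-}\cdot u_{e^+}\big)\in[0,\pi],
\]
and set
\[
 \cE(\bn,u):=\sum_{e\text{ inner}}\frac{\theta_e^2}{\ell_e},\qquad
 \cE(\bn):=\min_{u\text{ balanced}}\cE(\bn,u).
\]
Regular simplices provide balanced frames. The minimum exists because it suffices to consider frames in $\R^{2\#E}$. It depends only on the parities of $n_e$ on the inner edges, and $0\le\cE(\bn)\le C$.

\begin{thm}[Weyl's law]\label{thm:weyl}
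Let $G$ be a metric graph which is not a cycle.
\begin{itemize}
\item[(i)] As $k\to\infty$,
\begin{equation}\label{eq:weyl}
 \lmin_k(G)=\min_{\bn\in\cA_k}\Big\{\sum_{e\in E}\frac{4n_e^2}{\ell_e}-\cE(\bn)\Big\}+O\Big(\frac1k\Big).
\end{equation}
In particular, $\lmin_k(G)=\frac4L\,(k+1-N/2)^2+O(1)$.
\item[(ii)] For all large $k$, every $k$-optimal measure has exactly $k+1$ atoms. These include all leaves and no branch vertex. In particular, $\lmin_k(G)=\min_{\#S=k+1}\sigma(S)$.
\item[(iii)] If $G$ is a tree, then $\lmin_k(G)=\min_{\bn\in\cA_k}\sum_e4n_e^2/\ell_e$ for all large $k$.
\end{itemize}
\end{thm}

For $\bn\in\cA_k$ we have
\begin{equation}\label{eq:square}
 \sum_e\frac{4n_e^2}{\ell_e}=\frac{4K^2}L+\sum_e\frac4{\ell_e}\Big(n_e-\frac{K\ell_e}L\Big)^2 .
\end{equation}
For large $k$, rounding produces some $\bn\in\cA_k$ with
\begin{equation}\label{eq:prop}
 n_e=K\ell_e/L+O(1)\qquad\text{for all }e\in E.
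\end{equation}
Since $\cE$ is bounded, the minimum in~\eqref{eq:weyl} equals $4K^2/L+O(1)$, and every $\bn$ attaining it satisfies~\eqref{eq:prop}.

\begin{rmk}
If $G$ has no leaves and all $n_e$ are even, then $\cE(\bn)=0$ exactly when $G$ has a unit vector flow in some dimension; see~\cite{tho,hmm} for such flows. If the edge lengths are commensurable, then~\eqref{eq:square} shows that $\lmin_k(G)-4K^2/L$ is a periodic sequence up to $O(1/k)$.
\end{rmk}

\subsection{Perturbation of frames}
Both the upper and the lower estimate in~\eqref{eq:weyl} use the following stability property.

\begin{lem}\label{lem:stable}
There is $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$. Let $w_a$ be numbers with $|w_a-1|\le\eps$, and let $u$ be a frame with $|\sum_{a\sim v}u_a|\le\eps$ at all branch vertices $v$. Then there is a frame $u'$ with $\sum_{a\sim v}w_au'_a=0$ at all branch vertices and
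\[
 \cE(\bn,u')\le\cE(\bn,u)+C\eps\qquad\text{for all }\bn .
\]
\end{lem}

\begin{proof}
Let $d\ge3$. We first note that, for all $\rho_1,\dots,\rho_d$ close enough to $1$, there are vectors $z_1,\dots,z_d$ with
\begin{equation}\label{eq:simplex}
 \sum_iz_i=0,\qquad|z_i|=\rho_i,\qquad|z_i\cdot z_j|\le2/3\quad(i\neq j).
\end{equation}
Indeed, the Laplacian matrix of the complete graph on $d$ vertices with weights $c_{ij}>0$ is the Gram matrix of vectors with sum zero. For $c_{ij}=1/(d-1)$, its diagonal entries equal $1$. The linear map from the weights to the diagonal is onto, because any two vertices lie in a triangle. A small change of the weights thus gives~\eqref{eq:simplex}.

For $a\sim v$, let $x_a$ be $u_a$ minus the $w$-weighted mean of the vectors at $v$. Then $\sum_{a\sim v}w_ax_a=0$ and $|x_a-u_a|=O(\eps)$. Let $\delta=A\eps$, with a large constant $A$, and define $\rho_a>0$ by
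\[
 \rho_a^2=w_a^2\,\frac{1-(1-\delta)|x_a|^2}{\delta}=1+O\big(\eps+A^{-1}\big).
\]
For large $A$ and small $\eps_0<1/A$, we can choose vectors $z_a$ as in~\eqref{eq:simplex} at each branch vertex, using mutually orthogonal spaces for different vertices. Put
\[
 u'_a:=\sqrt{1-\delta}\;x_a\oplus\sqrt\delta\;z_a/w_a .
\]
These are unit vectors with $\sum_{a\sim v}w_au_a'=0$. For $a\neq a'$ we have
\[
 u'_a\cdot u'_{a'}=(1-\delta)\,u_a\cdot u_{a'}+\delta t,\qquad |t|\le\tfrac23+O\big(\eps+A^{-1}\big).
\]
Fix $A$ and then $\eps_0$ such that $|t|\le1$. The function $\arccos^2$ is convex on $[-1,1]$, since its derivative at $\cos\theta$ is $-2\theta/\sin\theta$. Hence each $\theta_e^2$ increases by at most $\pi^2\delta$.
\end{proof}

\subsection{The upper estimate}

\begin{prop}\label{prop:upper}
Let $k$ be large and let $\bn\in\cA_k$ satisfy~\eqref{eq:prop}. Then
\[
 \lmin_k(G)\le\sum_e\frac{4n_e^2}{\ell_e}\qquad\text{and}\qquad
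 \lmin_k(G)\le\sum_e\frac{4n_e^2}{\ell_e}-\cE(\bn)+\frac Ck .
\]
\end{prop}

\begin{proof}
On each edge $e$, place $n_e+b_e/2$ points with spacing $d_e:=\ell_e/n_e$, in such a way that the leaves are occupied and the branch vertices are at distance $d_e/2$ from the nearest point. This gives a set $S$ of $k+1$ points.

By Lemma~\ref{lem:dual}, $\sigma(S)=q_S(F)$ for some $F\colon S\to\R^D$ with $|F|\equiv1$. For an end $a$ at a branch vertex, let $u_a$ be the value of $F$ at the first point of $S$ along $a$, and put $c_a:=2/d_a$. Two consecutive points $x,x'\in S$ on $e$ contribute $(4-|F(x)+F(x')|^2)/d_e$ to $q_S(F)$. The segments around a branch vertex $v$ contribute
\[
 \min_{z\in\R^D}\sum_{a\sim v}c_a|u_a-z|^2=\sum_{a\sim v}c_a-\frac{|\sum_{a\sim v}c_au_a|^2}{\sum_{a\sim v}c_a}.
\]
The edge $e$ has $n_e+b_e/2-1$ consecutive pairs and $2-b_e$ ends at branch vertices. Summing up, we find $\sigma(S)=\sum_e4n_e^2/\ell_e-R$, where
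\[
 R=\sum_e\frac1{d_e}\sum_{x,x'}|F(x)+F(x')|^2+\sum_v\frac{|\sum_{a\sim v}c_au_a|^2}{\sum_{a\sim v}c_a}\ \ge0 .
\]
Together with~\eqref{eq:sigma}, this proves the first inequality.

For the second, we must show that $R\ge\cE(\bn)-C/k$. We may assume that $R\le\cE(\bn)\le C$. Let $\eps:=1/k+\max_v|\sum_{a\sim v}u_a|$, with $\eps=1/k$ if there is no branch vertex. Since $c_a=2K/L+O(1)$, the second sum in $R$ is at least $ck\eps^2-C/k$. In particular, $\eps=O(k^{-1/2})$.

Let $x_1,\dots,x_{n_e}$ be the points of $S$ on an inner edge, in increasing order. The unit vectors $g_i:=(-1)^{i-1}F(x_i)$ run from $u_{e^-}$ to $(-1)^{n_e+1}u_{e^+}$. So the angles $\phi_i$ between $g_i$ and $g_{i+1}$ add up to at least $\theta_e$. As $R\le C$, we have $4\sin^2(\phi_i/2)=|F(x_i)+F(x_{i+1})|^2=O(1/k)$. By the Cauchy--Schwarz inequality,
\[
 \frac1{d_e}\sum_i4\sin^2\frac{\phi_i}2\ge\Big(1-\frac Ck\Big)\frac1{d_e}\sum_i\phi_i^2\ge\Big(1-\frac Ck\Big)\frac{\theta_e^2}{\ell_e}.
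\]
Applying Lemma~\ref{lem:stable} with $w_a=1$, we conclude that
\[
 R\ge\cE(\bn,u)+ck\eps^2-\frac Ck\ge\cE(\bn)-C\eps+ck\eps^2-\frac Ck\ge\cE(\bn)-\frac{C'}k .\qedhere
\]
\end{proof}

By~\eqref{eq:square}, it follows in particular that
\begin{equation}\label{eq:apriori}
 \lmin_k(G)\le\frac{4K^2}L+C .
\end{equation}

\subsection{The number of atoms}
Next, we show that~\eqref{eq:apriori} forces the billiard trajectories to stay close to diameters of the ball. This will determine the number of reflections.

\begin{prop}\label{prop:atoms}
Let $k$ be large and let $\nu$ be $k$-optimal. Then $\nu$ has exactly $k+1$ atoms, including all leaves and no branch vertex. The number of atoms in the interior of $e$ is $p_e=K\ell_e/L+O(\sqrt k)$.
\end{prop}

\begin{proof}
We use the notation of Proposition~\ref{prop:billiard}, with $p_e=\beta_e=0$ if $s_e=0$. Put $\tilde p_e:=\max\{p_e-1,0\}$ and $T:=\sum_es_e\ell_e$. By~\eqref{eq:energy}, \eqref{eq:apriori} and the Cauchy--Schwarz inequality,
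\begin{equation}\label{eq:T}
 T\le\sqrt{L\,\nu(G)}\le2K+C/k .
\end{equation}

\emph{Step 1: a rough eigenvalue count.} Take a subspace of dimension $k+1$ on which $Q_\nu\le0$. Require in addition that its elements vanish at all vertices and at the first and last interior atom of each edge. This lowers the dimension by at most $\#V+2\#E$. The remaining functions $f$ are determined by their values at the other atoms, and they satisfy
\[
 0\ge Q_\nu(f)\ge\sum_{e\colon p_e\ge3}\Big(\frac1{d_e}\sum_{i=1}^{p_e-1}\big(f(x_{i+1})-f(x_i)\big)^2-m_e\sum_{i=2}^{p_e-1}f(x_i)^2\Big),
\]
where $x_1<\dots<x_{p_e}$ are the interior atoms of $e$. Since $m_ed_e=4\cos^2\beta_e$, the form in brackets has the eigenvalues
\[
 \frac4{d_e}\Big(\sin^2\frac{\pi j}{2\tilde p_e}-\cos^2\beta_e\Big),\qquad j=1,\dots,p_e-2 .
\]
At most $\tilde p_e(1-2\beta_e/\pi)$ of them are non-positive. Hence
\begin{equation}\label{eq:count}
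 \sum_e\tilde p_e\Big(1-\frac{2\beta_e}\pi\Big)\ge k-C .
\end{equation}

\emph{Step 2: speeds and angles.} The function $\cos\beta-1+2\beta/\pi$ is positive on $(0,\pi/2)$ and has simple zeros at both endpoints. It is therefore at least $c\beta\cos\beta$. Using $\ell_e\ge\tilde p_ed_e$ for $s_e>0$, and then~\eqref{eq:count}, we get
\[
 T\ge2\sum_e\tilde p_e\cos\beta_e\ge2k-C+2c\sum_e\tilde p_e\beta_e\cos\beta_e .
\]
Comparison with~\eqref{eq:T} yields $T=2K+O(1)$ and $\tilde p_e\beta_e\cos\beta_e=O(1)$. By~\eqref{eq:energy} and~\eqref{eq:apriori},
\[
 \sum_e\ell_e\,(s_e-T/L)^2=\nu(G)-T^2/L=O(k).
\]
Thus $s_e=2K/L+O(\sqrt k)$, and in particular $s_e>0$. Now~\eqref{eq:length} shows that $\tilde p_e\cos\beta_e\ge ck$, whence $\beta_e=O(1/k)$. Using~\eqref{eq:length} once more, we find $p_e=K\ell_e/L+O(\sqrt k)$ and
\[
 T=2\sum_ep_e+\sum_{v\in V}\sum_{a\sim v}\tau_a+O(1/k).
\]

\emph{Step 3: the vertices.} If $v$ is an atom, then $\sum_{a\sim v}\tau_a=\deg(v)+O(k^{-2})$. If not, then $\sum_{a\sim v}s_a\tau_a=0$ by~\eqref{eq:vertex}, and Step~2 gives $\sum_{a\sim v}\tau_a=O(k^{-1/2})$. Every leaf is an atom, by~\eqref{eq:vertex} and $s_e>0$. Let $P$ be the total number of atoms and $V'$ the set of branch vertices which are atoms. Then
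\[
 T=2P-N+\sum_{v\in V'}(\deg(v)-2)+O(k^{-1/2}).
\]
Since $2K=2(k+1)-N$, the bound~\eqref{eq:T} becomes
\[
 2(P-k-1)+\sum_{v\in V'}(\deg(v)-2)\le Ck^{-1/2}.
\]
We have $P\ge\kappa(\nu)\ge k+1$, so all terms on the left are non-negative integers. For large $k$ they vanish, that is, $P=k+1$ and $V'=\emptyset$.
\end{proof}

\subsection{The lower estimate}
It remains to construct a suitable current.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Let $k$ be large, let $\nu$ be $k$-optimal and put $S=\supp\nu$. By Proposition~\ref{prop:atoms} and~\eqref{eq:sigma}, we have $\#S=k+1$ and $\lmin_k(G)=\sigma(S)$, and (ii) follows.

The numbers $n_e:=p_e+b_e/2$ define an element $\bn\in\cA_k$. Put
\[
 t_e:=\frac{2n_e}{\ell_e},\qquad w_e:=\frac{Lt_e}{2K},\qquad\eps:=\frac1k+\max_e|w_e-1|=O(k^{-1/2}).
\]
Applying Lemma~\ref{lem:stable} to a balanced frame which attains $\cE(\bn)$, we obtain a frame $u$ with $\cE(\bn,u)\le\cE(\bn)+C\eps$ and
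\begin{equation}\label{eq:balance}
 \sum_{a\sim v}t_au_a=0\qquad\text{at all branch vertices }v.
\end{equation}

We define a current $J$ with $|J|=t_e$ on $e$. An inner edge is cut by $S$ into segments numbered $i=0,\dots,n_e$. Let $g_0,\dots,g_{n_e}$ be equally spaced on a shortest great circle arc from $u_{e^-}$ to $(-1)^{n_e+1}u_{e^+}$, and set $J=(-1)^it_eg_i$ on the $i$-th segment. The outflow from a vertex through either end $a$ of $e$ is then $t_eu_a$. At each of the $n_e$ atoms, $|\partial J|=2t_e\cos(\theta_e/(2n_e))$. So the contribution of $e$ to the bound in Lemma~\ref{lem:dual}(ii) is
\[
 4n_et_e\cos\frac{\theta_e}{2n_e}-t_e^2\ell_e
 =\frac{4n_e^2}{\ell_e}\Big(2\cos\frac{\theta_e}{2n_e}-1\Big)\ge\frac{4n_e^2-\theta_e^2}{\ell_e}.
\]
On an edge with a leaf, let $J$ alternate between a vector of norm $t_e$ and its negative. If the edge has an end $a$ at a branch vertex, choose this vector so that the outflow through $a$ is $t_eu_a$. Then $|\partial J|$ equals $2t_e$ at the interior atoms and $t_e$ at the leaves, and the edge contributes $4n_et_e-t_e^2\ell_e=4n_e^2/\ell_e$.

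By~\eqref{eq:balance}, $\partial J$ vanishes at the branch vertices. Lemma~\ref{lem:dual}(ii) therefore gives
\begin{equation}\label{eq:lower}
 \lmin_k(G)\ge\sum_e\frac{4n_e^2}{\ell_e}-\cE(\bn,u)\ge\sum_e\frac{4n_e^2}{\ell_e}-\cE(\bn)-C\eps .
\end{equation}
Combining this with~\eqref{eq:square} and~\eqref{eq:apriori}, we see that $\bn$ satisfies~\eqref{eq:prop}. Hence in fact $\eps=O(1/k)$, and~\eqref{eq:lower} is the lower estimate in~\eqref{eq:weyl}. The upper estimate is Proposition~\ref{prop:upper}, applied to a minimizer in~\eqref{eq:weyl}. This proves (i).

Finally, let $G$ be a tree. Applying an orthogonal map to all vectors at one branch vertex preserves~\eqref{eq:balance}. Moving outwards from a root, we can thus arrange that $\theta_e=0$ on every inner edge. Now (iii) follows from the first inequality in~\eqref{eq:lower} and the first inequality in Proposition~\ref{prop:upper}.
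\end{proof}

\section{Examples and a counterexample}\label{sec:ex}

\subsection{Examples}
We illustrate the term $\cE$ on the two simplest graphs which contain a cycle.

\begin{ex}[Cycle]\label{ex:cycle}
Let $G$ be a cycle of length $L$ and $k\ge2$. A minimizing measure has $p\ge k+1\ge3$ atoms. Apply Theorem~\ref{thm:structure} to models with a single vertex, placed in each of the gaps in turn. It follows that all masses and all gaps are equal. The $k$-th eigenvalue of such a probability measure is $4p^2L^{-1}\sin^2(\pi\lceil k/2\rceil/p)$, which is strictly increasing in $p$. Hence $p=k+1$ and
\[
 \lmin_k(G)=\frac{4(k+1)^2}L\cdot
 \begin{cases}1,&k\text{ odd},\\[1mm] \cos^2\frac{\pi}{2(k+1)},&k\text{ even}.\end{cases}
\]
By~\eqref{eq:NN1}, this also holds for $k=1$. So~\eqref{eq:intro2} and~\eqref{eq:intro3} remain true, with $\cE=0$ for an even and $\cE=\pi^2/L$ for an odd number of atoms. These values belong to the circle of Lyapunov-type inequalities for Hill's equation (cf.~\cite{krein,cv}), and we do not claim them as new.
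\end{ex}

\begin{ex}[Lasso]
Let $G$ consist of a loop of length $\ell_1$ and a pendant edge of length $\ell_2$. A balanced frame consists of three vectors at mutual angles $2\pi/3$. Theorem~\ref{thm:weyl} gives
\[
 \lmin_k(G)=\min_{0\le j\le k}\Big\{\frac{4j^2}{\ell_1}+\frac{(2k+1-2j)^2}{\ell_2}-\frac{\theta(j)^2}{\ell_1}\Big\}+O\Big(\frac1k\Big),
\]
where $\theta(j)=\pi/3$ for even $j$ and $\theta(j)=2\pi/3$ for odd $j$.
\end{ex}

\subsection{Minimizers with more than $k+1$ atoms}
The restriction to large $k$ in Theorem~\ref{thm:weyl}(ii) cannot be dropped. Take the complete bipartite graph $K_{m,m}$ with all edges of length $\ell=5/4$, and call it the \emph{core}. Attach a pendant edge of length $1$ to each of its $2m$ vertices, and denote the resulting graph by $G_m$.

\begin{thm}\label{thm:counter}
Let $m$ be sufficiently large and $k=2m-2$. Then no minimizing measure for $\lmin_k(G_m)$ is supported on $k+1$ points. In particular, \cite[Conjecture~1]{nn} is false.
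\end{thm}

\begin{proof}
All constants in this proof are absolute. The Laplacian matrix $A$ of the core, with conductances $1/\ell$, has the simple eigenvalues $0$ and $2m/\ell$, and the eigenvalue $m/\ell$ of multiplicity $2m-2$. If $X$ is the set of leaves, then $\Lambda_X=A(I+A)^{-1}$. The uniform measure on $X$ therefore gives
\begin{equation}\label{eq:good}
 \lmin_k(G_m)\le\frac{2m^2}{m+\ell}=2m-\frac52+O\Big(\frac1m\Big).
\end{equation}
Now let $\#S=2m-1$, and let $\nu$ be a measure on $S$ with $\Lambda_S\le\diag(\nu)$. It suffices to prove that
\begin{equation}\label{eq:bad}
 \nu(G_m)\ge2m-\frac94-\frac Cm .
\end{equation}
Note that $\nu(\{x\})\ge q(h_x)$ for all $x\in S$. Assign each point of $S$ to an edge containing it, with core vertices assigned to their pendant edges.

Suppose first that at most $m/2$ edges receive a point. Then at least $m-1$ points $x\in S$ lie between two other points of $S$ on the same edge. For these, $q(h_x)\ge4/\ell>3$. Hence $\nu(G_m)\ge3(m-1)$, and~\eqref{eq:bad} holds.

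Suppose now that more than $m/2$ edges receive a point. Let $S_0$ consist of the outermost point of $S$ on each pendant edge which receives one. Let $n_1,n_2\le m$ be the numbers of these points on the two sides of the core, and put $n=n_1+n_2$ and $j=2m-1-n=\#(S\setminus S_0)$.

We claim that $q(h_x)\ge3$ for $x\in S\setminus S_0$. We may assume that $q(h_x)\le4$. At least $m/2-1$ edges contain a zero of $h_x$, and one of them carries energy $O(1/m)$. So $h_x=O(m^{-1/2})$ at some core vertex. Any two core vertices are joined by $m$ edge-disjoint paths of length at most $3\ell$, and therefore $h_x=O(m^{-1/2})$ at all core vertices. Thus $x$ lies inside an interval of length at most $\ell$ at whose endpoints $h_x=O(m^{-1/2})$. This gives $q(h_x)\ge16/5-O(m^{-1/2})\ge3$, as claimed. Consequently, $\nu(S\setminus S_0)\ge3j$.

Next, let $g=\pm1$ on the two sides of $S_0$ and $g=0$ on $S\setminus S_0$. Let $f$ be the harmonic extension of $g$, so that $\nu(S_0)\ge q(f)$. If $n_1n_2>0$, join each of the $n_1n_2$ pairs of opposite points of $S_0$ by the path through one core edge. Along each such path, $f$ changes by $2$. Averaging over the pairs and applying the Cauchy--Schwarz inequality yields
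\[
 4\le q(f)\Big(\frac1{n_1}+\frac1{n_2}+\frac\ell{n_1n_2}\Big).
\]
Hence, also when $n_1n_2=0$,
\[
 \nu(G_m)\ge3j+\frac{4n_1n_2}{n+\ell}\ge3j+n-\ell-\frac{(n_1-n_2)^2}{n+\ell}.
\]
Here $|n_1-n_2|\le\min\{n,j+1\}$. For $j\ge1$, the right-hand side is at least $2m-2-\ell+j\ge2m-9/4$. For $j=0$, it is at least $2m-9/4-1/(2m-1)$. This proves~\eqref{eq:bad}, and comparison with~\eqref{eq:good} completes the proof.
\end{proof}

\end{document}
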